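\documentclass[oneside,reqno,11pt]{amsart}
\usepackage{geometry,mathtools,amssymb,amsthm,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{que}[thm]{Question}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\cS}{\mathcal S}
\newcommand{\bS}{\overline{\mathcal S}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\NS}{\mathrm{NS}}
\newcommand{\Stab}{\mathrm{Stab}^\dagger}
\newcommand{\hcat}{h_\mathrm{cat}}
\newcommand{\htop}{h_\mathrm{top}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

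\title[An obstruction to Gromov--Yomdin type theorems]{A cohomological obstruction to Gromov--Yomdin type theorems on K3 surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Topological and categorical entropy are bounded below by the logarithm of the spectral radius on cohomology. We show that on K3 surfaces there are cohomological actions for which this bound cannot even be approached. For every projective K3 surface of Picard rank at least $9$, we construct an isometry $\varphi$ of the Mukai lattice with $\rho(\varphi)>1$ and a constant $c>0$ such that every autoequivalence inducing a power $\varphi^n$ has entropy at least $(1+c)\log\rho(\varphi^n)$. Through homological mirror symmetry, we obtain the same gap for the topological entropy of symplectomorphisms of every K3 surface with an integral K\"ahler class.
\end{abstract}

\maketitle
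\tableofcontents

\section{Introduction}

\subsection{Gromov--Yomdin type theorems}

We write $\rho$ for the spectral radius and $\htop$ for the topological entropy. The two are related by a classical theorem.

\begin{thm}[Yomdin \cite{Yom}, Gromov \cite{Gro}]\label{gy}
Every $C^\infty$ diffeomorphism $f$ of a closed manifold satisfies
\[
\htop(f)\geq\log\rho(f^*).
\]
Equality holds if the manifold is K\"ahler and $f$ is holomorphic.
\end{thm}

Let $X$ be a smooth projective variety, let $G$ be a split-generator of $D^b(X)$, and put $\epsilon(E,E')=\sum_k\dim\Hom(E,E'[k])$. The \emph{categorical entropy} of an autoequivalence $\Phi$, due to Dimitrov--Haiden--Katzarkov--Kontsevich \cite{DHKK}, can be computed as
\[
\hcat(\Phi)=\lim_{k\to\infty}\frac{\log\epsilon(G,\Phi^kG)}{k}.
\]
Let $[\Phi]$ be the action on the numerical Grothendieck group $\mathcal N(X)$, and put $\rho(\Phi)=\rho([\Phi])$. The inequality $\hcat(\Phi)\geq\log\rho(\Phi)$ always holds \cite{KST}, and Kikuta--Takahashi \cite{KT} conjectured equality. The conjecture is true for abelian varieties \cite{Fan2,Yos}. It is false for certain Calabi--Yau hypersurfaces \cite{Fan1} and for K3 surfaces \cite{Ouc}.

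Barbacovi--Kim \cite{BK} observed that what is missing is a counterpart of holomorphicity. They proposed the condition that $\Phi$ fix a stability condition up to the action of $\widetilde{GL}^+(2,\R)$. Under a mild further assumption they deduced the equality for the mass growth, which agrees with $\hcat$ in the presence of a mass--Hom bound \cite{Yos}.

\subsection{Motivation from entropy minimization}

Theorem \ref{gy} says that a holomorphic map is an optimal representative of its action on cohomology. The counterexamples above concern individual autoequivalences, and on a K3 surface infinitely many autoequivalences share the same action. One may therefore hope that the conjecture becomes true once the representative is well chosen.

\begin{que}\label{question}
Let $\varphi$ be an isometry of $\mathcal N(X)$ induced by an autoequivalence. Are there autoequivalences $\Phi_n$ with $[\Phi_n]=\varphi^n$ and $\inf_n\hcat(\Phi_n)/n=\log\rho(\varphi)$?
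\end{que}

The mirror question concerns the symplectomorphisms in a given homotopy class. For diffeomorphisms of the K3 manifold there is positive evidence. Farb--Looijenga \cite{FL} found entropy minimizers in homotopy classes without holomorphic representatives. Wang--Wilkinson \cite{WW} realized Yomdin's bound asymptotically in powers of certain Kummer mapping classes. Floer theory is known to force extra entropy on some \emph{symplectic isotopy} classes \cite{KO,GWX}, but such results do not bound the entropy on the whole homotopy class, which may contain the identity.

\subsection{Main results}

We answer Question \ref{question} in the negative.

\begin{thm}[see Theorem \ref{cat-thm} and Lemma \ref{lattice}]\label{main-cat}
Let $X$ be a complex projective K3 surface of Picard rank at least $9$. There are an isometry $\varphi$ of $\mathcal N(X)$ with $\rho(\varphi)>1$, induced by an autoequivalence, and a constant $c>0$ such that
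\[
\hcat(\Phi)\geq(1+c)\log\rho(\Phi)
\]
for every $n\geq1$ and every autoequivalence $\Phi$ with $[\Phi]=\varphi^n$.
\end{thm}

The same holds for some K3 surfaces of Picard rank $3$, and the dominant eigenvalue of $\varphi$ can be taken real and simple (Remark \ref{variants}). Thus, for any notion of holomorphicity that implies the Gromov--Yomdin equality, no power of $\varphi$ has a holomorphic representative.

The mirror statement involves no categories.

\begin{thm}[see Section \ref{symp-sec}]\label{main-symp}
Let $M$ be a K3 surface with a K\"ahler form $\omega$ of integral class, for instance a smooth quartic with the Fubini--Study form. There are a symplectomorphism $f$ of $(M,\omega)$ with $\rho(f^*)>1$ and a constant $c>0$ such that
\[
\htop(g)\geq(1+c)\log\rho(g^*)
\]
for every $n\geq1$ and every $C^\infty$ symplectomorphism $g$ homotopic to $f^n$.
\end{thm}

The proof studies the mass $m_E$ of an object $E$ as a function on the metric completion $\bS$ of the space of stability conditions modulo $\widetilde{GL}^+(2,\R)$. Its first ingredient is the following inequality.

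\begin{thm}[see Theorem \ref{slope}]
Suppose that all intersection numbers in $\NS(X)$ are divisible by $8$. Then the descending slope of the mass satisfies
\[
|\nabla^-m_E|^2\geq m_E^2-6\,\epsilon(E,E)
\]
at every point of $\bS$, including those where a spherical object is massless.
\end{thm}

For $E=\Phi G$ the error term is independent of $\Phi$, so $\log m_E$ can be decreased at nearly unit rate until it is bounded. We take for $\varphi$ the multiplication by a unit of a quaternion algebra. The resulting lower bound for the mass is then exactly Yomdin's. If it were nearly sharp, the path of descent would mostly follow geodesics parallel to an axis of $\varphi$, with $\log m_E$ falling at nearly unit rate. The second ingredient, Corollary \ref{unit}, is that for a suitable unit, spherical objects prevent this along every such geodesic. A deformation argument then passes to all K3 surfaces of large Picard rank.

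Several of the ideas have precedents. Lemma \ref{mukai} is a phase-weighted form of Mukai's lemma, as used for complexes in \cite{HMS,BB}, and Bayer--Bridgeland \cite{BB} used an object to drive a flow on the space of stability conditions. Completions of covers of hyperplane complements were studied by Allcock \cite{All}. Masses on such a completion and their gradient flows appear in \cite{Con} in connection with contractibility. The destabilization in Section \ref{destab-sec} is a quantitative form of the totally semistable walls of Bayer--Macr\`i \cite{BM2}. Our choice of $\varphi$ is analogous to pushing a point along a filling curve, as in Kra's theorem \cite{Kra}.

\subsection{Conventions}

K3 surfaces are complex and projective, and autoequivalences are exact and linear over the base field. We abbreviate Harder--Narasimhan to HN. The \emph{stable factors} of an object are the Jordan--H\"older factors of its HN factors. We write $\hom=\dim\Hom$. Given a stability condition and an interval $I$ of length at most one, $E^I$ denotes the direct sum, over all $i\in\Z$, of the part of $E[i]$ with phases in $I$. The letter $C$ denotes a constant that may change from line to line.

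\section{Mass functions}

\subsection{Stability conditions}

Let $X$ be a K3 surface and $N=\mathcal N(X)=\Z\oplus\NS(X)\oplus\Z$. The Mukai pairing is $\langle(r,l,s),(r',l',s')\rangle=ll'-rs'-r's$. We extend it bilinearly to $N_\CC$, together with the Euler form $\chi=-\langle-,-\rangle$. A \emph{root} is a class $\delta\in N$ with $\delta^2=-2$.

Let $\D$ be the symmetric space of positive definite planes $P\subset N_\R$. Reversing the sign of the pairing on $P^\perp$ gives a Hermitian norm $\|-\|$ on $N_\CC$. We normalize the metric on $T_P\D=\Hom(P,P^\perp)$ by
\[
|T|^2=\tfrac12\bigl(\|Te_1\|^2+\|Te_2\|^2\bigr),
\]
where $e_1,e_2$ is an orthonormal basis of $P$. The \emph{mirror} of a root is the set of planes orthogonal to it. Let $\D^\circ$ be the complement of the mirrors.

Let $\Stab$ be Bridgeland's component of the space of stability conditions on $D^b(X)$, and put $\cS=\Stab/\widetilde{GL}^+(2,\R)$. We use the following known results.

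\begin{thm}\label{facts}
\begin{enumerate}
\item \cite[Theorem 1.1]{Bri} Sending a central charge $Z=\langle\Omega,-\rangle$ to the plane spanned by $\Re\Omega$ and $\Im\Omega$ defines a Galois covering $p:\cS\to\D^\circ$. Its deck transformations are induced by autoequivalences acting trivially on $N$.
\item \cite[Proposition 7.9]{Har} The autoequivalences preserving $\Stab$ induce a subgroup of finite index in $O(N)$.
\item \cite{Bri}, \cite[Theorem 6.8]{BM1} For every $\sigma\in\Stab$, stable objects satisfy $v^2\geq-2$, and every root is the class of a semistable object.
\item \cite{DHKK,Ike} For $\sigma\in\Stab$ and a split-generator $G$, there is $C$ such that $m_\sigma(E)\leq C\epsilon(G,E)$ for all $E$.
\item \cite[Section 7]{Li}, \cite[Section 2]{HLR} For $\sigma\in\Stab$ and an object $S$, there is $C$ such that $\epsilon(S,E)\leq Cm_\sigma(E)$ for all $E$.
\end{enumerate}
\end{thm}

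The existence statement in (3) passes from generic to arbitrary $\sigma$ because semistability is a closed condition.

Call $\sigma$ \emph{normalized} if $\Re\Omega$ and $\Im\Omega$ are orthonormal. Then $\|v\|^2=2|Z(v)|^2-v^2$ for real $v$. Hence, over a compact subset of $\D^\circ$,
\begin{equation}\label{support}
\|v\|\leq C|Z(v)|\quad\text{for all }v\in N\text{ with }v^2\geq-2.
\end{equation}

\begin{dfn}
Let $E$ have HN factors $A_j$ of phases $\phi_j$. Put
\[
m_\sigma(E)=\sum_j|Z(A_j)|,\qquad \xi=\xi_\sigma(E)=\sum_je^{-i\pi\phi_j}v(A_j)\in N_\CC,
\]
so that $Z(\xi)=m_\sigma(E)$. For $x\in\cS$, let $m_E(x)$ be the mass of $E$ for a normalized representative of $x$.
\end{dfn}

\subsection{Variation of the mass}

\begin{lem}\label{variation}
Fix an object $E$.
\begin{enumerate}
\item Suppose that $|W(v)|\leq\eta|Z(v)|$ for all $v\in N$ with $v^2\geq-2$, where $\eta$ is small. Let $\sigma'$ be the deformation of $\sigma$ with central charge $Z+W$. Then, with an absolute constant $C$,
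\[
m_{\sigma'}(E)\leq m_\sigma(E)+\Re W(\xi)+C\eta^2m_\sigma(E).
\]
\item The mass is a $C^1$ function on $\Stab$, with differential $W\mapsto\Re W(\xi)$.
\item Along a real analytic path, the HN filtration of $E$ is locally constant outside a discrete set of times. At the exceptional times it is refined by the nearby filtrations.
\end{enumerate}
\end{lem}

\begin{proof}
Along the segment $Z+tW$, phases of semistable objects move with speed $O(\eta)$. The $\sigma'$-phases of the factors of $A_j$ are therefore $\phi_j+O(\eta)$, and
\[
m_{\sigma'}(A_j)=(1+O(\eta^2))\Re\bigl(e^{-i\pi\phi_j}(Z+W)(A_j)\bigr).
\]
Subadditivity of the mass in exact triangles \cite{Ike} gives (1). If $\eta$ is small compared with the gaps between the $\phi_j$, the filtrations of the $A_j$ concatenate to that of $E$. This gives the differential in (2), the continuity of $\xi$, and the last assertion of (3).

On a compact piece of a path, only finitely many classes occur as stable factors of $E$, by \eqref{support}. The central charges of two such classes are collinear either always or finitely often. Away from these finitely many times, the HN factors remain semistable.
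\end{proof}

In particular, $\log m_E$ is locally Lipschitz on $\cS$, uniformly in $E\neq0$.

Write $\xi=\xi_P+\xi_\perp$ according to $P\oplus P^\perp$. For normalized $\sigma$ we have $|\nabla m_E|^2=2\|\xi_\perp\|^2$. Also $m_E=\langle\Omega,\xi\rangle\leq\sqrt2\|\xi_P\|$, so
\begin{equation}\label{gradient}
2\|\xi_\perp\|^2=2\|\xi_P\|^2+2\chi(\xi,\bar\xi)\geq m_E^2+2\chi(\xi,\bar\xi).
\end{equation}

\subsection{Self-extensions}

Let $E$ and $E'$ have HN factors $A_a$ and $B_b$. In a dg enhancement, write both objects as one-sided twisted complexes on their factors. Give a cochain of degree $k$ from $A_a$ to $B_b$ the \emph{level} $\phi(B_b)+k-\phi(A_a)$. Levels add under composition, and the twisting raises the level by more than one.

The homological perturbation lemma gives a differential $d$ on
\[
K(E,E')=\bigoplus_{a,b,k}\Ext^k(A_a,B_b)
\]
that raises the level by more than one and computes $\Ext^*(E,E')$. It also gives chain maps in both directions between $K(E,E')$ and the morphism complex. These agree with the unperturbed inclusion and projection up to terms of higher level.

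By semistability and Serre duality, all levels in $K=K(E,E')$ lie in $[0,2]$. So $d$ is a single map $K_{[0,1)}\to K_{[1,2]}$. For $0\leq\tau<1$ it induces a map of quotients
\[
d_\tau:K_{[0,\tau]}\to K_{[1,1+\tau]},\qquad\text{and we put}\quad k_{E,E'}(\tau)=\dim\ker d_\tau.
\]

\begin{lem}\label{mukai}
With $D=\epsilon(E,E)$, we have
\[
\chi(\xi,\bar\xi)\geq\pi\int_0^1k_{E,E}(\tau)\sin\pi\tau\,d\tau-3D.
\]
In particular, $|\nabla m_E|^2\geq m_E^2-6D$ on $\cS$.
\end{lem}

\begin{proof}
Let $K=K(E,E)$. Expanding the Euler form gives $\chi(\xi,\bar\xi)=\sum_l\dim K_l\cos\pi l$. For $0\leq l\leq1$ we have $\cos\pi l=-\cos\pi(1+l)=\pi\int_l^1\sin\pi\tau\,d\tau-1$. Hence
\[
\chi(\xi,\bar\xi)=\pi\int_0^1\bigl(\dim K_{[0,\tau]}-\dim K_{[1,1+\tau]}\bigr)\sin\pi\tau\,d\tau-\bigl(\dim K_{[0,1)}-\dim K_{[1,2]}\bigr).
\]
The last bracket is at most $D$. The cokernel of $d_\tau$ is a quotient of the cokernel of $d$, so the first bracket is at least $k_{E,E}(\tau)-D$. This proves the inequality, and \eqref{gradient} gives its consequence.
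\end{proof}

\section{The slope inequality}

\subsection{Metric completion}

In this section we assume that \emph{all intersection numbers in $\NS(X)$ are divisible by $8$}. A root $(r,l,s)$ then has $rs\equiv1\pmod4$, so
\begin{equation}\label{mod4}
\langle\delta,\delta'\rangle\equiv2\pmod4\quad\text{for all roots }\delta,\delta'.
\end{equation}
Two independent roots therefore never span a negative definite plane, and distinct mirrors are disjoint.

Let $\bS$ be the metric completion of $\cS$, with its $1$-Lipschitz projection $p:\bS\to\D$. We describe it over a point $P_0$ of the mirror of $\delta$. For $P$ near $P_0$ in the mirror, choose normalized vectors $\Omega_P$ smoothly, with $\Omega_P-\Omega_{P_0}$ orthogonal to $P_0$ to first order. Put
\[
Z_{P,r,\theta}=\langle\Omega_P,-\rangle+\tfrac12re^{i\pi\theta}\chi(\delta,-),\qquad\text{so that}\quad Z_{P,r,\theta}(\delta)=re^{i\pi\theta}.
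\]
These central charges are normalized up to $O(r^2)$. The pair $(P,\zeta=re^{i\pi\theta})$ is a system of coordinates on $\D$, in which the metric at $P_0$ is $|dP|^2+\frac14|d\zeta|^2$. Each component of $\cS$ over $\{0<r<r_0\}$ is swept out by a family $\sigma_{P,r,\theta}$ with $\theta\in\R$. The completion adds to it one point for each $P$, the common limit of the radial paths.

Call $v\in N$ \emph{heavy} if $v^2\geq-2$ and $v\neq0,\pm\delta$. After shrinking the neighborhood, \eqref{support} holds uniformly for heavy classes. A semistable object of class $\delta$ is then too light to have a heavy stable factor. So there is a spherical object $S$ of class $\delta$ that is stable of phase $\theta$ throughout the family. Since $\chi(\delta,\delta)>0$, every stable object is either a shift of $S$ or heavy.

Let $m(P,r,\theta)$ be the mass of $E$ for $\sigma_{P,r,\theta}$. By Lemma \ref{variation}(2),
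\[
|\partial_Pm|\leq Cm,\qquad\partial_rm\geq-Cm,\qquad|\partial_\theta m|\leq Crm.
\]
Thus the limit $m(P,0)$ as $r\to0$ exists, is independent of $\theta$, and is continuous in $P$. Moreover $m(P,r,\theta)\geq e^{-Cr}m(P,0)$. These limits extend $m_E$ to a lower semicontinuous function on $\bS$. Its \emph{descending slope} is
\[
|\nabla^-m_E|(x)=\limsup_{x'\to x}\frac{\max\{m_E(x)-m_E(x'),0\}}{d(x,x')}.
\]

\begin{thm}\label{slope}
Let $D=\epsilon(E,E)$. At every point of $\bS$ we have $|\nabla^-m_E|^2\geq m_E^2-6D$.
\end{thm}

On $\cS$ this is Lemma \ref{mukai}. It does not extend to the added points by continuity, because the mass may increase in every direction normal to the mirror. In that case we have to use the integral term of Lemma \ref{mukai}.

\subsection{Limits at a mirror}

Fix an added point $x$ over $P_0$. Write $\sigma_{r,\theta}=\sigma_{P_0,r,\theta}$ and $Z_0=\langle\Omega_{P_0},-\rangle$. Only finitely many heavy classes satisfy $|Z_0(v)|\leq m_E(x)+1$. For bounded $\theta$ and small $r$, they include the classes of all heavy stable factors of $E$. Call $\phi\in\R$ \emph{regular} if none of them has $Z_0(v)\in\R e^{i\pi\phi}$. The other numbers form a discrete set.

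Let $\phi$ be regular, $\theta\in(\phi-1,\phi)$, and $r$ small. No factor of $E$ has phase in $\phi+\Z$, so
\[
H_\phi=E^{(\phi-1,\phi]}
\]
does not depend on $(r,\theta)$. For the same reason it is locally constant in the regular number $\phi$. Define the step functions
\[
n(\phi)=\tfrac12\chi(S,H_\phi),\qquad s(\phi)=\tfrac12\bigl(n(\phi)+n(\phi+1)\bigr),
\]
and the continuous functions
\begin{gather*}
\xi_\theta=\frac{i\pi}2\int_\theta^{\theta+1}e^{-i\pi\phi}v(H_\phi)\,d\phi,\qquad F(\theta)=\tfrac12\chi(\delta,\xi_\theta),\qquad\nu(\theta)=\Re\bigl(e^{i\pi\theta}F(\theta)\bigr),\\
\Sigma(\theta)=-\pi^2\iint_{y<\theta<z<y+1}\cos\pi(z-y)\,s(y)s(z)\,dy\,dz.
\end{gather*}
For a function $f$, write $\Delta f(y)=f(y+1)-f(y)$.

\begin{lem}\label{limit}
Let $\theta$ be regular.
\begin{enumerate}
\item We have $s(\theta)=\hom(S,H_\theta)=\hom(H_{\theta+1},S)$ and $v(H_\theta)+v(H_{\theta+1})=2s(\theta)\delta$.
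\item The function $\Delta n$ is nondecreasing.
\item The HN filtration of $E$ for $\sigma_{r,\theta}$ is independent of small $r$, and $\xi_{\sigma_{r,\theta}}(E)\to\xi_\theta$ as $r\to0$. For $r\geq0$ we have
\[
m(P,r,\theta)\leq m_E(x)+\Re\langle\Omega_P-\Omega_{P_0},\xi_\theta\rangle+r\nu(\theta)+o\bigl(r+d(P,P_0)\bigr).
\]
\end{enumerate}
\end{lem}

\begin{proof}
We work with $\sigma_{r,\theta}$ for small $r$. By local constancy, $H_\theta=E^{(\theta-1,\theta]}$ and $H_{\theta+1}=E^{[\theta,\theta+1)}$.

(1) The top factor of the first object and the bottom factor of the second, in phase $\theta$, are the same direct sum $S^{\oplus e}$, possibly with $e=0$. The remaining factors differ by a shift. So the two classes add up to $2e\delta$, and $e=s(\theta)$.

(2) Let $\phi\in(\theta,\theta+1)$ be regular, and put $Y=E^{[\theta,\phi]}$. This is the top part of $H_\phi$ and the bottom part of $H_{\theta+1}$. By (1),
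\begin{equation}\label{socle}
\hom(S,Y)=s(\phi),\qquad\hom(Y,S)=s(\theta).
\end{equation}
Also $2v(Y)=v(H_\phi)+v(H_{\theta+1})$. Since $S$ and $Y$ lie in a common heart, Serre duality gives
\[
n(\phi)+n(\theta+1)=\chi(S,Y)\leq s(\phi)+s(\theta).
\]
This rearranges to $\Delta n(\theta)\leq\Delta n(\phi)$.

(3) Finitely many classes occur as stable factors, and collinearity of their central charges is a polynomial condition in $r$. So the filtration is eventually constant. For any stability condition, $\xi=\frac{i\pi}2\int_\theta^{\theta+1}e^{-i\pi\phi}v(E^{(\phi-1,\phi]})\,d\phi$, as one checks on a semistable object. Hence $\xi\to\xi_\theta$ and $\partial_rm(P_0,r,\theta)\to\nu(\theta)$. Now apply Lemma \ref{variation}(1) to $W=\langle\Omega_P-\Omega_{P_0},-\rangle$. As $W(\delta)=0$, we may take $\eta=O(d(P,P_0))$ uniformly in $r$.
\end{proof}

The next lemma counts morphisms that factor through $S$.

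\begin{lem}\label{through}
For every $\theta$ we have $\chi(\xi_\theta,\bar\xi_\theta)\geq\max\{0,\Sigma(\theta)\}-3D$.
\end{lem}

\begin{proof}
By continuity we may take $\theta$ regular. We work with $\sigma_{r,\theta}$ and let $r\to0$. The bound by $-3D$ follows from Lemma \ref{mukai}.

The map $d_y$ of $K(S,E)$ is the first differential of $K(S,E^{[\theta,\theta+y]})$. So \eqref{socle} and its dual show that, for almost every $y\in(0,1)$,
\begin{equation}\label{kernels}
k_{S,E}(y)\to s(\theta+y),\qquad k_{E,S}(y)\to s(\theta-y).
\end{equation}

Fix $\tau_0<1$. Let $A$ and $B$ be shifts of HN factors of $E$ with $\phi(A)\leq\theta\leq\phi(B)\leq\phi(A)+\tau_0$. We claim that for small $r$ the composition
\begin{equation}\label{composition}
\Hom(S,B)\otimes\Hom(A,S)\to\Hom(A,B)
\end{equation}
is injective. Let $\psi$ be the average of the two phases, and work in the heart with phases in $(\psi-\frac12,\psi+\frac12]$. The image $Q$ of $A\to S\otimes\Hom(A,S)^*$ has phases in $[\phi(A),\theta]$, and $\Re(e^{-i\pi\psi}Z(Q))\leq r\hom(A,S)$. Its mass is thus $O(r)$, so $Q$ is a direct sum of copies of $S$. Every morphism $A\to S$ factors through $Q$, so $Q=S\otimes\Hom(A,S)^*$. Dually, $S\otimes\Hom(S,B)\to B$ is a monomorphism. The claim follows.

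By Gaussian elimination, $K(S,E)_{[0,1)}$ has a basis whose elements have independent leading terms, and whose nonzero differentials also have independent leading terms. Here leading means of lowest level. If a basis element $e$ starts in level $\beta$ and $de$ starts in level $1+\beta'$, attach to it the interval $[\beta,\beta')$, with $\beta'=1$ if $de=0$. Then $k_{S,E}$ is the sum of the indicator functions of these intervals. In the same way we obtain elements $e'$ of $K(E,S)$ with intervals $[\alpha,\alpha')$.

Lift $e$ and $e'$ to cochains, compose them, and project to $K(E,E)$. In level $\alpha+\beta$ the result is the composite of the leading terms, and it has no lower terms. By the Leibniz rule its differential starts in level at least $1+\min\{\alpha'+\beta,\alpha+\beta'\}$. For $\tau\leq\tau_0$, the pairs with
\[
\alpha+\beta\leq\tau<\min\{\alpha'+\beta,\alpha+\beta'\}
\]
therefore give elements of $\ker d_\tau$, which are independent by the injectivity of \eqref{composition}.

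The convolution $1_{[\alpha,\alpha')}*1_{[\beta,\beta')}$ has derivative $1$ on this range of $\tau$, and nonpositive derivative elsewhere. Hence $k_{E,E}\geq(k_{E,S}*k_{S,E})'$ almost everywhere on $[0,\tau_0]$. All these functions are bounded independently of $r$, and $\tau_0$ is arbitrary. Integrating by parts and using \eqref{kernels}, we get
\[
\liminf_{r\to0}\pi\int_0^1k_{E,E}(\tau)\sin\pi\tau\,d\tau\geq-\pi^2\lim_{r\to0}\int_0^1(k_{E,S}*k_{S,E})(\tau)\cos\pi\tau\,d\tau=\Sigma(\theta).
\]
Lemma \ref{mukai} completes the proof.
\end{proof}

\begin{lem}\label{calculus}
The function $\nu$ attains its minimum, and $|F|=|\nu|$ at a minimum point. If $\nu\geq0$ everywhere, then $\Sigma(\theta)\geq2|F(\theta)|^2$ for some $\theta$.
\end{lem}

\begin{proof}
From the definitions,
\[
F'(y)=-i\pi s(y)e^{-i\pi y},\qquad\nu(y)=\frac\pi2\int_0^1n(y+z)\sin\pi z\,dz,\qquad\nu'(y)=-\pi\Im\bigl(e^{i\pi y}F(y)\bigr).
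\]
The function $\Delta s(y)=\frac12(\Delta n(y)+\Delta n(y+1))$ is nondecreasing and integer valued. Since $s\geq0$, it is neither everywhere positive nor everywhere negative. Choose $u$ with $\Delta s\leq0$ to the left of $u$ and $\Delta s\geq0$ to the right. Then $\Delta n$, and hence $\Delta\nu$, is nonpositive far to the left and nonnegative far to the right. So $\nu$ attains its minimum, where $\nu'=0$ gives $|F|=|\nu|$.

Put $J(y)=F(y)+F(y+1)$ and $q(y)=\Im(e^{i\pi y}J(y))$. The monotonicity of $\Delta n$ gives
\[
q(y)=-\frac\pi2\int_0^1\Delta n(y+z)\cos\pi z\,dz\geq0.
\]
We also have $J'(y)=i\pi\Delta s(y)e^{-i\pi y}$. For $|y-u|\leq1$ it follows that
\[
q(y)-\Im\bigl(e^{i\pi y}J(u)\bigr)=\pi\int_u^y\Delta s(z)\cos\pi(y-z)\,dz\geq0,
\]
because $|\Delta s|$ is nondecreasing as $z$ moves from $u$ to $y$. Together these inequalities give
\begin{equation}\label{q-bound}
q(y)+q(y-1)\geq\bigl|\Im(e^{i\pi y}J(u))\bigr|\qquad(u\leq y\leq u+1).
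\end{equation}

Let $R=\Sigma-2|F|^2$. Write $\Sigma=-\Re\iint\overline{F'(y)}F'(z)\,dy\,dz$. Integrating first in $z$ for $\theta=u+1$, and first in $y$ for $\theta=u$, we find
\begin{align*}
R(u+1)&=\pi\int_u^{u+1}s(y)q(y)\,dy-\tfrac12|J(u)|^2,\\
R(u)&=\pi\int_u^{u+1}s(y)q(y-1)\,dy-\tfrac12|J(u)|^2.
\end{align*}
As $q(u)\geq0$, we may write $J(u)=-|J(u)|e^{-i\pi y_0}$ with $y_0\in[u,u+1]$. The formula for $F'$ gives
\[
\pi\int_u^{u+1}s(y)|\sin\pi(y_0-y)|\,dy=\Re\bigl(e^{i\pi y_0}(2F(y_0)-J(u))\bigr)=2\nu(y_0)+|J(u)|.
\]
With \eqref{q-bound}, this yields $R(u)+R(u+1)\geq2|J(u)|\nu(y_0)$, which proves the last assertion.
\end{proof}

\subsection{Descent}

\begin{proof}[Proof of Theorem \ref{slope}]
Let $x$ be an added point. By Lemma \ref{limit}(1), the derivative of $\xi_\theta$ lies in $\CC\delta$. So the component of $\xi_\theta$ orthogonal to $P_0$ and $\delta$ is independent of $\theta$. Let $a/\sqrt2$ be its norm. The component along $\delta$ has squared norm $2|F(\theta)|^2$, and $Z_0(\xi_\theta)=m_E(x)$. The computation \eqref{gradient} and Lemma \ref{through} give, for every $\theta$,
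\begin{equation}\label{boundary}
a^2+4|F(\theta)|^2\geq m_E(x)^2+2\max\{0,\Sigma(\theta)\}-6D.
\end{equation}

By Lemma \ref{limit}(3), motion along the mirror shows that the slope at $x$ is at least $a$. If $\nu(\theta)<0$, adding a radial motion shows that it is at least $(a^2+4\nu(\theta)^2)^{1/2}$. This holds first for regular $\theta$, and then for all $\theta$ by continuity.

If $\min\nu<0$, apply \eqref{boundary} at a minimum point. Otherwise apply it at a point where $\Sigma\geq2|F|^2$. By Lemma \ref{calculus}, both cases give the theorem.
\end{proof}

\begin{cor}\label{descent}
Given $D$ and $0<\kappa<1$, there is $m_*>0$ with the following property. Let $\epsilon(E,E)\leq D$, $x_0\in\bS$ and $\eta>0$. Then there are points $x_0,\dots,x_k$ of $\bS$, with $k\geq0$, such that
\[
d(x_j,x_{j+1})=\eta,\qquad m_*<m_E(x_{j+1})\leq e^{-\kappa\eta}m_E(x_j)\qquad(0\leq j<k),
\]
and $m_E\leq m_*$ at some point within distance $\eta$ of $x_k$.
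\end{cor}

\begin{proof}
Choose $m_*$ with $1-6D/m_*^2>\kappa^2$. Suppose that $m_E>m_*$ on the closed ball of radius $\eta$ about $x_j$. Apply Ekeland's variational principle \cite{Eke} to the lower semicontinuous function $\log m_E$ on this complete space. We obtain a point $x'$ with $\log m_E(x')\leq\log m_E(x_j)-\kappa d(x_j,x')$ that minimizes $\log m_E+\kappa d(x',-)$ on the ball. By Theorem \ref{slope}, $x'$ cannot lie in the open ball. Take $x_{j+1}=x'$. The process stops because the masses decrease geometrically.
\end{proof}

\section{Quaternionic geodesics}

\subsection{Lines}

\begin{dfn}
A lattice of signature $(1,2)$ is \emph{admissible} if it is anisotropic over $\Q$ and all its intersection numbers are divisible by $8$.
\end{dfn}

In this section we assume that $\NS(X)$ is admissible. Let $\delta_0=v(\mathcal O_X)$. The space $\delta_0^\perp\subset N_\Q$ is indefinite of rank four. By the Hasse--Minkowski theorem it contains a vector $w$ with $w^2=\det N<0$. Then $V=w^\perp$ has signature $(2,2)$ and square determinant, and contains $\delta_0$. So $V$ is an indefinite quaternion algebra with unit $\delta_0$ and reduced norm $-v^2/2$. It is a division algebra: otherwise $V$ would be a sum of two hyperbolic planes, and $\NS(X)$ would be isotropic by Witt cancellation.

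Identify $V_\R$ with $M_2(\R)$, so that $v^2=-2\det v$. Let $(g,h)\in SL_2(\R)^2$ act by $v\mapsto gvh^{-1}$ on $V_\R$ and trivially on $w$. By Theorem \ref{facts}(2), there is a torsion-free arithmetic group $\Gamma$ of norm one quaternions such that $\Gamma\times\Gamma$ acts on $N$ through autoequivalences preserving $\Stab$. The group $\Gamma$ is cocompact in $SL_2(\R)$, and its elements, viewed in $V$, are roots.

Let $P_\circ$ be the plane of traceless symmetric matrices, and put $a_t=\mathrm{diag}(e^t,e^{-t})$. A \emph{line} is a unit speed geodesic of the form
\[
\ell_{g,h}(t)=(ga_t,h)P_\circ.
\]
For $v=v_V+v_w\in N_\R$, let $v_{ij}$ be the entries of $g^{-1}v_Vh$. With a suitable orientation of our identification, a normalized central charge along the line is
\[
\sqrt2\,Z_t(v)=e^{-t}(v_{11}+iv_{12})-e^t(v_{22}-iv_{21}).
\]
It satisfies
\begin{equation}\label{line}
\ddot Z_t=Z_t,\qquad v^2=|Z_t(v)|^2-|\dot Z_t(v)|^2-\|v_w\|^2,\qquad\Im\bigl(\dot Z_t(v)\overline{Z_t(v)}\bigr)=v_{11}v_{21}+v_{12}v_{22}.
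\end{equation}
Let $V_+$ and $V_-$ be the totally isotropic planes in $V_\R$ on which the second and the first row vanish, respectively. They depend only on $g$, and $Z_t=e^{-t}Z_0$ on $V_+$.

\begin{dfn}
The line $\ell_{g,h}$ is \emph{generic} if $\{\Gamma ga_t\}_{t\in\R}$ is dense in $\Gamma\backslash SL_2(\R)$ and $\delta_{11}\delta_{21}+\delta_{12}\delta_{22}\neq0$ for every root $\delta$.
\end{dfn}

A generic line avoids the mirrors, and along it the phase of each root has nonzero derivative. For fixed $h$, almost every $g$ gives a generic line. Indeed, the first condition follows from ergodicity. For the second, $\delta_V\neq0$ by \eqref{mod4}, so $\delta_V$ is invertible and each root excludes a null set of $g$.

\subsection{Destabilization}\label{destab-sec}

\begin{dfn}
A line $\ell$ is \emph{$(T,\varepsilon)$-blocked} if there is no nonzero object $E$ together with a map $x:[-T,T]\to\bS$ such that, for all $t,t'$,
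\[
d(x(t),x(t'))\leq|t-t'|+\varepsilon,\qquad d(p(x(t)),\ell(t))\leq\varepsilon,\qquad\Bigl|\log\frac{m_E(x(t))}{m_E(x(0))}+t\Bigr|\leq\varepsilon.
\]
\end{dfn}

\begin{prop}\label{blocked}
Every generic line is $(T,\varepsilon)$-blocked for some $T,\varepsilon>0$.
\end{prop}

\begin{proof}
Suppose not, and choose $E_k$ and $x_k$ for $(T,\varepsilon)=(k,1/k)$. Fix a lift $\sigma_t$ of the line with central charge $Z_t$. After deck transformations, $x_k$ converges to this lift locally uniformly. The functions $\log m_E$ are uniformly Lipschitz near each compact piece of the lift. Hence
\[
f_k(t)\coloneqq m_{\sigma_t}(E_k)/m_{\sigma_0}(E_k)\to e^{-t}
\]
locally uniformly. In what follows, sums run over the $\sigma_t$-stable factors of $E_k$, counted with multiplicity. Their phases are $\phi_j$. Their classes and masses, both divided by $m_{\sigma_0}(E_k)$, are $v_j$ and $m_j$.

\emph{Step 1: the factors concentrate on $V_+$.}
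By Lemma \ref{variation} and \eqref{line}, $f_k$ is $C^1$ and piecewise analytic, with
\[
\ddot f_k=f_k+\pi^2\sum_jm_j\dot\phi_j^2.
\]
So $f_k$ is convex, and $\dot f_k\to-e^{-t}$. Integrating the equation shows that $\sum m_j\dot\phi_j^2\to0$ in $L^1_{\mathrm{loc}}$. After passing to a subsequence, this sum tends to zero for almost every $t$. Call such a time \emph{good}.

At a good time, consider the measures that give weight $m_j$ to the point $v_j/m_j$. They live on the set of $v\in N_\R$ with $|Z_t(v)|=1$ that either satisfy $v^2\geq0$ or are real multiples of a root. This set is compact, since only finitely many roots have bounded central charge.

For any weak limit of these measures, $\dot Z_t(v)/Z_t(v)$ is real almost everywhere and has average $-1$. Genericity then excludes the multiples of roots. When $v^2\geq0$, formula \eqref{line} gives $|\dot Z_t(v)|\leq|Z_t(v)|$. So $\dot Z_t(v)=-Z_t(v)$ and $v_w=0$ almost everywhere. That is, every weak limit is supported on $V_+$.

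\emph{Step 2: the phases do not move.}
Let $\mu_{k,t}$ be the measure on $\R/\Z$ giving weight $m_j$ to $\phi_j$. For a smooth function $\psi$, the expression $e^t\int\psi\,d\mu_{k,t}$ is continuous and piecewise smooth in $t$. Its derivative is
\[
e^t\sum_jm_j\Bigl(\psi'(\phi_j)\dot\phi_j+\psi(\phi_j)\Bigl(1+\Re\frac{\dot Z_t(v_j)}{Z_t(v_j)}\Bigr)\Bigr).
\]
This is locally bounded, uniformly in $k$, and tends to zero at good times. After passing to a further subsequence, there is therefore a probability measure $\mu$ with $\mu_{k,t}\to e^{-t}\mu$ for all $t$.

Choose $\alpha\in\R$ over the support of $\mu$. For $\phi\in\R$, let $u_\phi\in V_+$ be the vector with $Z_0(u_\phi)=e^{i\pi\phi}$.

\emph{Step 3: a spherical object crosses the phase $\alpha$.}
We claim that there are a root $\delta$ and a time $t_0$ with
\[
Z_{t_0}(\delta)\in\R_{>0}e^{i\pi\alpha},\qquad\chi(\delta,u_\alpha)>0.
\]
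Multiplying $h$ on the right by a rotation preserves the line and rotates $Z_t$, so for this claim we may take $\alpha=0$. Then $\chi(\delta,u_0)=\sqrt2\,\delta_{22}$. By density, there are $\delta\in\Gamma$ and $t_1$ such that $a_{-t_1}g^{-1}\delta h$ is arbitrarily close to
\[
\begin{pmatrix}1&1/2\\-1/2&3/4\end{pmatrix}.
\]
Then $\delta_{22}>0$, and $\sqrt2Z_{t_1+t}(\delta)$ is close to $e^{-t}(1+\frac i2)-e^t(\frac34+\frac i2)$. The latter crosses the positive real axis at $t=0$. This proves the claim.

By Theorem \ref{facts}(3), there is a $\sigma_{t_0}$-semistable object of class $\delta$ and phase $\alpha$. One of its stable factors $S$ has $\chi(S,u_\alpha)>0$. Two vectors of nonnegative square and equal phase have nonnegative Mukai pairing, by the Cauchy--Schwarz inequality in $P^\perp$. So $v(S)$ is a root, and the phase of $S$ has nonzero derivative.

Since stability is open, we can choose good times $t_-,t_+$ near $t_0$ at which $S$ is stable, and a small $\eta\in(0,\frac14)$, such that
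\[
\alpha-\tfrac12<\phi_{t_-}(S)<\alpha-\eta,\qquad\phi_{t_+}(S)>\alpha+\eta,\qquad\chi(S,u_\phi)>0\text{ for }|\phi-\alpha|\leq\eta.
\]

\emph{Step 4: the contradiction.}
Using the phases for $\sigma_t$, put
\[
I_k(t)=\frac1{m_{\sigma_0}(E_k)}\int_0^\eta\hom\bigl(S,E_k^{(\alpha-y,\alpha+y]}\bigr)\,dy.
\]
Comparison of phases gives $I_k(t_+)=0$. At time $t_-$, only $\Hom$ and $\Ext^1$ from $S$ to these objects can be nonzero, so $\hom\geq\chi$. Steps 1 and 2 give
\[
\liminf_kI_k(t_-)\geq\int_{|\phi-\alpha|\leq\eta}(\eta-|\phi-\alpha|)\,\chi(S,u_\phi)\,d\mu(\phi)>0.
\]

On the other hand, $I_k$ is continuous by Lemma \ref{variation}(3). While the HN filtration is constant, the integrand changes only when the phase of a shifted factor $A$ crosses $\alpha\pm y$. It then changes by at most $\epsilon(S,A)$, which is at most $C|Z_t(A)|$ by Theorem \ref{facts}(5). Integrating over $y$ gives
\[
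|I_k(t_+)-I_k(t_-)|\leq C\Bigl|\int_{t_-}^{t_+}\sum_jm_j|\dot\phi_j|\,dt\Bigr|.
\]
The right side tends to zero by Step 1 and the Cauchy--Schwarz inequality. This is a contradiction.
\end{proof}

\begin{cor}\label{unit}
There are $g_0\in SL_2(\R)$, $\lambda>1$ and $T,\varepsilon>0$ such that $\gamma=g_0a_{\log\lambda}g_0^{-1}$ belongs to $\Gamma$, and the line $\ell_{g_0a_\tau,h}$ is $(T,\varepsilon)$-blocked for all $\tau\in\R$ and $h\in SL_2(\R)$.
\end{cor}

\begin{proof}
Being $(T,\varepsilon)$-blocked is invariant under $\Gamma\times\Gamma$. If a line has this property, then nearby lines are $(T,\varepsilon/2)$-blocked, and its translate by time $\tau$ is $(T+|\tau|,\varepsilon/2)$-blocked.

For each $h$, choose $g$ such that $\ell_{g,h}$ is generic. By Proposition \ref{blocked} and the compactness of $\Gamma\backslash SL_2(\R)$, there are finitely many nonempty open sets $U_i\times U_i'\subset SL_2(\R)^2$ of uniformly blocked lines with $\bigcup_i\Gamma U_i'=SL_2(\R)$. The flow $a_t$ on $\Gamma\backslash SL_2(\R)$ is Anosov and transitive. By the closing lemma it has a closed orbit $\Gamma g_0a_t$ meeting every $\Gamma U_i$. Let $\log\lambda$ be its period. Each pair $(g_0a_\tau,h)$ is then moved into some $U_i\times U_i'$ by an element of $\Gamma\times\Gamma$ and a time translation of size at most $\log\lambda$.
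\end{proof}

\subsection{Mass estimate}

Fix the data of Corollary \ref{unit} and put $\varphi=(\gamma,1)$. It acts by $\lambda^{\pm1}$ on the planes $V_\pm$ determined by $g_0$, so $\rho(\varphi)=\lambda$.

For any $P\in\D$, the totally isotropic plane $V_\pm$ is the graph of a map $j_\pm:P\to P^\perp$, which is a unit tangent vector. Fix bases of $V_\pm$, let $Z_P$ be a normalized central charge over $P$, and define the Busemann functions
\[
b_\pm(P)=\tfrac12\log\bigl|\det(Z_P:V_\pm\to\R^2)\bigr|.
\]
Direct computation gives $\nabla b_\pm=-j_\pm$ and $b_\pm(\varphi P)=b_\pm(P)\mp\log\lambda$.

\begin{lem}\label{near-line}
Given $T,\varepsilon'>0$, there is $\varepsilon_1>0$ with the following property. Suppose that $b_+$ decreases and $b_-$ increases by at least $2T-\varepsilon_1$ along a $1$-Lipschitz path $P:[-T,T]\to\D$. Then $d(P(t),\ell_{g_0a_\tau,h}(t))\leq\varepsilon'$ for some $\tau,h$ and all $t$.
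\end{lem}

\begin{proof}
First suppose that both functions change by exactly $2T$. Then the velocity of the path is $j_+=-j_-$. So $P(0)\subset V_\R$, and the reflection in $P(0)$ exchanges $V_+$ and $V_-$. Write $P(0)=(g_0b,h)P_\circ$, with $b$ upper triangular with positive diagonal entries. The reflection in $P_\circ$ exchanges the two row planes, and $b$ preserves the first. So $b$ preserves both, and $b=a_\tau$. The path and $\ell_{g_0a_\tau,h}$ are integral curves of $j_+$ through the same point, hence equal.

Now suppose that there are counterexamples $P_k$ with $\varepsilon_1\to0$. Choose $\gamma_k\in O(N_\R)$ with $\gamma_kP_k(0)=P_\circ$. Along a subsequence, $\gamma_kP_k$ converges to a path $P_\infty$, and $\gamma_kV_\pm$ converge to totally isotropic planes $V_\pm^\infty$. The Busemann functions of these planes change by exactly $2T$ along $P_\infty$. As above, the planes are graphs of opposite maps, so they span a nondegenerate space of dimension four.

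By Witt's theorem, $O(N_\R)$ is transitive on such pairs of planes. We may therefore correct $\gamma_k$ by elements tending to the identity so that $\gamma_kV_\pm=V_\pm^\infty$. By the first paragraph, $\gamma_k^{-1}P_\infty$ is then a line of the required form. Its distance to $P_k$ tends to zero, a contradiction.
\end{proof}

\begin{thm}\label{mass-thm}
There is $c>0$ with the following property. Fix $\sigma\in\Stab$, a number $D$, and classes $v_1,\dots,v_e\in N$ spanning $N_\Q$. Then there is $C$ such that
\[
\log m_\sigma(E)\geq(1+c)\,n\log\lambda-C
\]
for every $n\geq1$ and every $E=\bigoplus_iE_i$ with $v(E_i)=\varphi^nv_i$ and $\epsilon(E,E)\leq D$.
\end{thm}

\begin{proof}
We may assume that $\sigma$ is normalized. Let $T,\varepsilon$ be as in Corollary \ref{unit}, and let $\varepsilon_1\leq\varepsilon/3$ be given by Lemma \ref{near-line} for $\varepsilon'=\varepsilon/2$. Choose $0<\eta\leq\varepsilon/3$ with $T/\eta\in\Z$, and choose $\kappa<1$ such that
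\[
(1-\kappa)T\leq\varepsilon/3,\qquad1+c\coloneqq\kappa\Bigl(1+\frac{\varepsilon_1}{4T}\Bigr)>1.
\]

Let $x_0,\dots,x_k$ be the chain of Corollary \ref{descent} starting at $\sigma$, and put $\Lambda=k\eta$. Join the points $p(x_j)$ by geodesics to obtain a $1$-Lipschitz path $P:[0,\Lambda]\to\D$ with $P(j\eta)=p(x_j)$. Let $x(t)=x_j$, where $j\eta$ is nearest to $t$. Put
\[
\mathcal M=\log m_E(x_0)-\log m_E(x_k),\qquad\text{so that}\quad\kappa\Lambda\leq\mathcal M\leq\log m_\sigma(E)+O(1).
\]

At some plane within distance $\eta$ of $P(\Lambda)$, we have $|Z(\varphi^nv_i)|\leq m_*$ for all $i$. Since the $v_i$ span, $\varphi^{-n}P(\Lambda)$ lies in a fixed compact set. Hence
\begin{equation}\label{ends}
b_\pm(P(\Lambda))-b_\pm(P(0))=\mp n\log\lambda+O(1),\qquad\Lambda\geq n\log\lambda-O(1).
\end{equation}

On the grid $\eta\Z\cap[0,\Lambda]$, the three functions
\[
t+b_+(P(t)),\qquad t-b_-(P(t)),\qquad-\kappa t-\log m_E(x(t))
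\]
are nondecreasing. We claim that their sum increases by at least $\varepsilon_1$ on every interval of length $2T$ with endpoints in the grid. Otherwise, after centering the interval at zero, Lemma \ref{near-line} places $p(x(t))$ within $\varepsilon$ of a line $\ell_{g_0a_\tau,h}$. We also have $d(x(t),x(t'))\leq|t-t'|+\eta$ and
\[
\Bigl|\log\frac{m_E(x(t))}{m_E(x(0))}+t\Bigr|\leq\varepsilon_1+(1-\kappa)T+\eta\leq\varepsilon.
\]
This is impossible because the line is blocked.

Summing over consecutive intervals and using \eqref{ends}, we obtain
\[
(2-\kappa)\Lambda-2n\log\lambda+\mathcal M\geq\frac{\varepsilon_1}{2T}\,n\log\lambda-O(1).
\]
Since $\Lambda\leq\mathcal M/\kappa$, this gives $\mathcal M\geq(1+c)n\log\lambda-O(1)$.
\end{proof}

\section{Entropy gaps}

\subsection{Autoequivalences}

\begin{thm}\label{cat-thm}
Let $X$ be a K3 surface such that $\NS(X)$ has a primitive admissible sublattice $L$ containing an ample class. Let $G$ be a split-generator. There are an isometry $\varphi$ of $\mathcal N(X)$ with $\rho(\varphi)>1$, induced by an autoequivalence, and constants $c,C>0$ such that
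\[
\log\epsilon(G,\Phi G)\geq(1+c)\log\rho(\Phi)-C
\]
whenever $[\Phi]=\varphi^n$ with $n\geq1$. In particular, $\hcat(\Phi)\geq(1+c)\log\rho(\Phi)$.
\end{thm}

\begin{proof}
The deformation space of $(X,L)$ is smooth. Each class in $\NS(X)\setminus L$ extends only over a proper closed subset of it. An arc contained in none of these countably many subsets gives a smooth projective family $\mathcal X$ over $\CC[[q]]$, with special fiber $X$, whose geometric generic fiber $X'$ has $\NS(X')=L$. The algebraic closure of $\CC((q))$ is abstractly isomorphic to $\CC$, so Section 4 applies to $X'$.

Extend the isometry $\varphi$ of $\mathcal N(X')\subset\mathcal N(X)$ by the identity on the orthogonal complement. After replacing it by a power, it preserves $\mathcal N(X)$ and is induced by an autoequivalence, by Theorem \ref{facts}(2).

Changing $G$ changes only $C$. By \cite[Theorem 4]{Orl}, we may take $G=\bigoplus_i\mathcal L_i$, where the $\mathcal L_i$ are line bundles with classes in $L$ such that their Mukai vectors span $\mathcal N(X')_\Q$ and their extensions give a split-generator $G'$ on $X'$.

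Let $[\Phi]=\varphi^n$. The objects $E_i=\Phi\mathcal L_i$ are spherical, and $c_1(E_i)\in L$. At each order, the obstruction to deforming $E_i$ along $\mathcal X$ lies in $\Ext^2(E_i,E_i)$. Its trace is the obstruction to deforming $\det E_i$ \cite{HT}, which vanishes. The trace is an isomorphism, being Serre dual to $H^0(\mathcal O_X)\to\Hom(E_i,E_i)$. So $E_i$ deforms to all orders, and by \cite[Proposition 3.6.1]{Lie} it extends to a perfect complex on $\mathcal X$.

Let $E'$ be the sum of the resulting objects on $X'$. By semicontinuity,
\[
\epsilon(E',E')\leq\epsilon(\Phi G,\Phi G)=\epsilon(G,G),\qquad\epsilon(G',E')\leq\epsilon(G,\Phi G).
\]
Theorems \ref{mass-thm} and \ref{facts}(4), applied on $X'$, now give the first assertion. Applying it to the powers of $\Phi$ gives the second.
\end{proof}

The next lemma completes the proof of Theorem \ref{main-cat}.

\begin{lem}\label{lattice}
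Every K3 surface of Picard rank at least $9$ satisfies the hypothesis of Theorem \ref{cat-thm}.
\end{lem}

\begin{proof}
A nondegenerate $p$-adic quadratic space of dimension at least $9$ contains the sum of three hyperbolic planes. It therefore contains every ternary form, including the zero form. Consider the following conditions on a three-dimensional subspace of $\NS(X)\otimes\Q_2$, $\NS(X)\otimes\Q_3$ and $\NS(X)\otimes\R$, respectively:
\begin{itemize}
\item the form is divisible by $8$ on its intersection with $\NS(X)\otimes\Z_2$;
\item it is anisotropic;
\item it meets the ample cone.
\end{itemize}
Each condition is open and nonempty. By weak approximation on the Grassmannian, some rational subspace satisfies all three. Its intersection with $\NS(X)$ has signature $(1,2)$ by the Hodge index theorem, and is the required lattice.
\end{proof}

\begin{rmk}\label{variants}
(1) The admissible lattice $\langle8\rangle\oplus\langle-24\rangle^{\oplus2}$ is the N\'eron--Severi lattice of a K3 surface \cite[Chapter 14]{Huy}. So Theorem \ref{cat-thm} also gives examples of Picard rank $3$.

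(2) The double eigenvalue of $\varphi$ is not essential. After replacing $\gamma$ by a power, let $\Psi$ be an autoequivalence inducing $(1,\gamma)$. The isometry $\varphi'=(\gamma^k,\gamma)$ has the simple dominant eigenvalue $\lambda^{k+1}$. If $[\Phi]=(\varphi')^n$, then $[\Phi\Psi^{-n}]=\varphi^{kn}$. Moreover $\epsilon(G,\Phi\Psi^{-n}G)\leq C_\Psi^n\,\epsilon(G,\Phi G)$, since $\Psi^{-1}G$ is built from $G$ in finitely many steps. Hence
\[
\hcat(\Phi)\geq n\bigl((1+c)k\log\lambda-\log C_\Psi\bigr).
\]
For large $k$, this is at least $(1+c/2)\log\rho(\Phi)$.
\end{rmk}

\subsection{Symplectomorphisms}\label{symp-sec}

We use homological mirror symmetry in the following form.

\begin{thm}[Hacking--Keating \cite{HK}]
Let $(M,\omega)$ be a K3 surface with a K\"ahler form of integral class. Its split-closed derived Fukaya category is equivalent to $D^b(X)$, where $X$ is a K3 surface of Picard rank $19$ over $\CC((q))$. Line bundles on $X$ correspond to Lagrangian spheres.
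\end{thm}

\begin{proof}[Proof of Theorem \ref{main-symp}]
Extend scalars to the algebraically closed Novikov field, which is abstractly isomorphic to $\CC$. Then Theorem \ref{cat-thm} applies to $X$ and gives $\varphi$ and $c$.

Choose graded Lagrangian spheres $L_1,\dots,L_e$ whose mirrors split-generate $D^b(X)$ and span $\mathcal N(X)_\Q$. The Euler characteristic of $HF^*(L,L')$ is $-[L]\cdot[L']$. Both $\mathcal N(X)_\Q$ and $[\omega]^\perp\subset H_2(M,\Q)$ are nondegenerate of rank $21$. It follows that sending the homology class of a graded Lagrangian sphere to the Mukai vector of its mirror defines an isometry between these spaces.

By the Torelli theorem and the surjectivity of the period map \cite{Huy}, the monodromy group of polarized K3 surfaces has finite index in the integral orthogonal group of $[\omega]^\perp$. By Moser's argument, its elements are induced by symplectomorphisms of $(M,\omega)$. After replacing $\varphi$ by a power, there is thus a symplectomorphism $f$ acting as $\varphi$ on $[\omega]^\perp$.

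Let $g$ be a symplectomorphism homotopic to $f^n$. Since $M$ is simply connected, $g$ admits a grading. With a suitable grading it induces an autoequivalence $\Phi$ with $[\Phi]=\varphi^n$, and $\rho(\Phi)=\rho(g^*)$. It remains to show that $\htop(g)\geq\hcat(\Phi)$.

For this we use the argument of \c{C}ineli--Ginzburg--G\"urel \cite[Section 5]{CGG}. Choose a family of small Hamiltonian deformations $L_i^y$ of $L_i$, parametrized by a closed ball, whose evaluation map to $M$ is a submersion. For almost every $y$, the sphere $L_i^y$ is transverse to $g^kL_j$, and the intersection points generate a complex computing $HF^*(L_i,g^kL_j)$. The Crofton inequality \cite[Lemma 5.3]{CGG} gives
\[
\dim HF^*(L_i,g^kL_j)\leq C\int\#(L_i^y\cap g^kL_j)\,dy\leq C'\,\mathrm{Area}(g^kL_j),
\]
with constants independent of $k$. By Yomdin's theorem on volume growth \cite{Yom}, the exponential growth rate of these areas is at most $\htop(g)$. Summing over $i$ and $j$ gives $\hcat(\Phi)\leq\htop(g)$.
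\end{proof}

\section{Further questions}

For an isometry $\varphi$ induced by an autoequivalence of a K3 surface, put
\[
h_{\min}(\varphi)=\inf\{\hcat(\Phi)/n\mid n\geq1,\ [\Phi]=\varphi^n\}.
\]
We have shown that this invariant can exceed $\log\rho(\varphi)$. Our constant $c$ comes from compactness arguments, and we do not know the value of $h_{\min}$ in any of our examples. Nor do we determine all $\varphi$ for which the inequality is strict. A natural first step would be to extend Theorem \ref{slope} to points where several mirrors meet.

Theorem \ref{main-symp} uses the symplectic form in an essential way and says nothing about other diffeomorphisms homotopic to $f^n$. In view of \cite{WW}, it would be interesting to know whether these can approach Yomdin's bound.

\end{document}
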